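\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newtheorem{case}{Case}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{\bf\Large Ore- and Fan-type heavy subgraphs for long cycles in 2-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ning and Zhang determined the pairs of induced subgraphs on which Ore- and Fan-type degree conditions force a 2-connected graph of order $n$ to be Hamiltonian. We extend their theorem from length $n$ to every length $k\le n$. Suppose that each induced claw has two end vertices which both have degree at least $k/2$, or which have degree sum at least $n$. We prove that Fan's condition with threshold $k/2$ on the induced copies of any one of $P_4,P_5,P_6,Z_1,Z_2,B,N,W$, or of $Z_3$ when $n\ge10$, then gives a cycle of length at least $k$. Weaker degree sum conditions on these copies also suffice. The main tool is a closure which turns such a graph of circumference less than $k$ into a line graph with the same circumference. We also show that degree sum $k$ on the claws does not suffice whenever $15\le k<n$.
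\end{abstract}

\section{Introduction}

All graphs are finite and simple, and undefined terms are as in \cite{BM}. For a graph $G$, we write $N(v)$, $N[v]$ and $d(v)$ for the neighborhood, the closed neighborhood and the degree of a vertex $v$, and $c(G)$ for the length of a longest cycle.

The \emph{claw} is $K_{1,3}$, and $P_i$ is the path on $i$ vertices. The graph $Z_i$ consists of a triangle $xyz_0$ and a path $z_0z_1\ldots z_i$. Attaching disjoint paths of lengths $1,1$, or $1,1,1$, or $1,2$ to distinct vertices of a triangle gives the graphs $B$, $N$ and $W$, respectively.

Let $G$ have order $n$ and let $3\le k\le n$. A vertex is \emph{heavy} if its degree is at least $k/2$, and \emph{light} otherwise. For a graph $S$, we call $G$ \emph{$S$-$o_k$-heavy} if each induced copy of $S$ has two nonadjacent vertices whose degrees in $G$ sum to at least $k$. We call $G$ \emph{$S$-$f_k$-heavy} if, in each induced copy of $S$, any two vertices at distance 2 in the copy include a heavy one.

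Bedrossian \cite{Be} found all pairs of forbidden subgraphs which make a 2-connected graph Hamiltonian. Ning and Zhang allowed these subgraphs to occur under degree conditions. The case $S=Z_3$ below, which they left open, was settled in \cite{NZL}.

\begin{theorem}[Ning and Zhang \cite{NZ}; Ning, Zhang and Li \cite{NZL}]\label{thNZ}
Let $S$ be one of $P_4$, $P_5$, $P_6$, $Z_1$, $Z_2$, $Z_3$, $B$, $N$, $W$, and let $G$ be a 2-connected graph of order $n$, with $n\ge10$ if $S=Z_3$. If $G$ is claw-$o_n$-heavy and $S$-$f_n$-heavy, then $G$ is Hamiltonian.
\end{theorem}

Other conditions on $S$ were treated by Li, Ryj\'a\v{c}ek, Wang and Zhang \cite{LRWZ}, Li and Ning \cite{LN}, Li, Ning and Zhang \cite{LNZ}, and Shang, Broersma, Zhang and Li \cite{SBZL}. All these results concern $k=n$. Fan's original theorem, however, holds for every $k$, and so do two of its refinements.

\begin{theorem}[Fan \cite{Fan}; Bedrossian, Chen and Schelp \cite{BCS}; Wide{\l} \cite{Wi}]
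Let $G$ be a 2-connected graph of order $n\ge k$. If $G$ is claw-$f_k$-heavy and $S$-$f_k$-heavy, where $S=P_3$, $Z_1$ or $P_4$, respectively, then $c(G)\ge k$.
\end{theorem}

We know of no such result for the other graphs $S$ in Theorem \ref{thNZ}.

\begin{problem}\label{pr1}
Does Theorem \ref{thNZ} extend to cycles of length at least $k$, for every $k\le n$?
\end{problem}

The literal extension is false.

\begin{theorem}\label{thEx}
For all $15\le k<n$ there is a 2-connected claw-$o_k$-heavy graph of order $n$ and circumference $k-1$ which is $S$-$f_k$-heavy for every $S\in\{P_4,P_5,P_6,Z_2,Z_3,B,N,W\}$.
\end{theorem}

The answer becomes positive with the following condition on claws. A pair of distinct vertices is \emph{strong} if both are heavy or their degree sum is at least $n$. We call $G$ \emph{claw-$k$-heavy} if each induced claw has two end vertices forming a strong pair. Every claw-$f_k$-heavy graph and every claw-$o_n$-heavy graph is claw-$k$-heavy, and claw-$n$-heavy means exactly claw-$o_n$-heavy.

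On the second subgraph we need less than Fan's condition. Define the \emph{marked pairs} of $S$ as follows.
\begin{itemize}
\item In $P_6=v_1\ldots v_6$: the pairs $\{v_i,v_j\}$ with $i\le3<j$.
\item In $Z_2$: all pairs of distinct vertices.
\item In $N$ and $W$: all pairs of distinct vertices not joined by a cut edge.
\item In $Z_3$: the pairs $\{z_0,z_1\}$, $\{z_1,z_2\}$, and the four pairs with one vertex in $\{x,y\}$ and one in $\{z_2,z_3\}$.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{thMain}
Let $3\le k\le n$ and $S\in\{P_6,Z_2,Z_3,N,W\}$, with $n\ge10$ if $S=Z_3$. Let $G$ be a 2-connected claw-$k$-heavy graph of order $n$. If every induced copy of $S$ has a marked pair with degree sum at least $k$, then $c(G)\ge k$.
\end{theorem}

Fan's condition gives a marked pair of heavy vertices. In $P_6$ it makes one of $v_1,v_3$ and one of $v_4,v_6$ heavy. It gives two heavy vertices in $Z_2$, and three in $N$ and in $W$. In $Z_3$, either $z_1$ and one of $z_0,z_2$ are heavy, or $x$ and $z_3$ are. Moreover, $P_4$- and $P_5$-$f_k$-heavy graphs are $P_6$-$f_k$-heavy, and $Z_1$- and $B$-$f_k$-heavy graphs are $N$-$f_k$-heavy. This yields the `if' part of the next theorem. Its `only if' part follows from the case $k=n$ in \cite{NZ}.

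\begin{theorem}\label{thChar}
Let $R$ and $S$ be connected graphs of order at least 3 other than $P_3$. The statement ``every 2-connected $R$-$f_k$-heavy and $S$-$f_k$-heavy graph of order at least $\max\{k,10\}$ has a cycle of length at least $k$'' holds for all $k\ge3$ if and only if, up to symmetry, $R=K_{1,3}$ and $S$ is one of $P_4$, $P_5$, $P_6$, $Z_1$, $Z_2$, $Z_3$, $B$, $N$, $W$. For these $S$, claw-$f_k$-heavy may be weakened to claw-$k$-heavy, and the bound 10 is needed only for $Z_3$.
\end{theorem}

The case $k=n$ of Theorem \ref{thMain} contains Theorem \ref{thNZ} and the sufficiency parts of the characterizations in \cite{LRWZ,LN}. For $k=n$, the marked pairs of $P_6$ come from \cite{LNZ}, and those of $N$ from \cite{LN,SBZL}. The condition on $Z_2$ appears to be new even then.

The proofs for $k=n$ rely on the fact that two vertices with degree sum at least $n$ may be joined without changing the circumference. We need a substitute for smaller degrees. Let $\wt G$ be obtained from $G$ by joining all nonadjacent strong pairs of $G$.

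\begin{theorem}\label{thKey}
If $G$ is 2-connected and claw-$k$-heavy and $c(G)<k$, then $c(\wt G)<k$.
\end{theorem}

From this we derive a closure theorem. It is due to Ryj\'a\v{c}ek \cite{Ry} for claw-free graphs and to \v{C}ada \cite{Ca} for $k=n$.

\begin{theorem}\label{thCl}
If $G$ is 2-connected and claw-$k$-heavy and $c(G)<k$, then $G$ is a spanning subgraph of the line graph $G^*$ of a triangle-free graph, with $c(G^*)=c(G)$.
\end{theorem}

Theorem \ref{thCl} has other uses. For instance, 5-connected line graphs of minimum degree at least 6 are Hamiltonian \cite{KV}. Hence every 5-connected claw-$k$-heavy graph of minimum degree at least 6 and order at least $k$ has a cycle of length at least $k$.

Section 2 collects known tools. Theorems \ref{thKey}, \ref{thCl} and \ref{thMain} are proved in Sections 3, 4 and 5. Section 6 contains the proof of Theorem \ref{thEx}, remarks on sharpness and an open problem.

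\section{Preliminaries}

For a path or cycle $P$, let $|P|$ be its number of edges. For a path $P$, let $P[x,y]$ be its subpath from $x$ to $y$. An \emph{$(X,Y)$-path} has only its origin in $X$ and only its terminus in $Y$. The \emph{completion} $G_x$ of $G$ at $x$ is obtained by making $N(x)$ a clique. A vertex is \emph{simplicial} if its neighborhood is a clique.

\begin{lemma}[Li, Ryj\'a\v{c}ek, Wang and Zhang \cite{LRWZ}]\label{leOre}
Joining all nonadjacent pairs with degree sum at least $n$ in a 2-connected graph of order $n$ does not change its circumference.
\end{lemma}

The next lemma is the augmenting form of Menger's theorem; see \cite{Pe}.

\begin{lemma}\label{leMenger}
Let $U,U'$ be disjoint sets of at least two vertices each in a 2-connected graph, and let $z,y$ be the ends of a $(U,U')$-path. Then there are two disjoint $(U,U')$-paths having $z$ and $y$ among their ends.
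\end{lemma}

\begin{lemma}[Ryj\'a\v{c}ek \cite{Ry}]\label{leRy}
By repeated completions at vertices with connected neighborhoods, a claw-free graph can be turned into the line graph of a triangle-free graph without changing its circumference.
\end{lemma}

\begin{lemma}[Harary and Nash-Williams \cite{HN}]\label{leHN}
Let $T$ be a connected subgraph of $H$ with all degrees even, possibly a single vertex. If $m\ge3$ edges of $H$ have an end in $T$, then the line graph $L(H)$ has a cycle of length $m$.
\end{lemma}

\begin{lemma}[Brousek \cite{Br}]\label{leBr}
Every 2-connected non-Hamiltonian claw-free graph has an induced subgraph consisting of two disjoint triangles $a_1a_2a_3$, $b_1b_2b_3$ and three disjoint \emph{links}, where link $i$ is an $(a_i,b_i)$-path of length at least 2 or a triangle containing $a_i$ and $b_i$.
\end{lemma}

The last lemma is well known; compare \cite{SBZL}.

\begin{lemma}\label{leNet}
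Given three vertices of degree 1 in a connected claw-free graph, there is an induced subgraph consisting of a triangle and three disjoint paths from its vertices to the given ones.
\end{lemma}

\begin{proof}
Take a shortest path $P$ between two of the vertices and a shortest path from the third to $P$. By claw-freeness, the last vertex before $P$ on the latter path has exactly two neighbors on $P$, and they are consecutive.
\end{proof}

\section{Proof of Theorem \ref{thKey}}

We adapt Dirac's longest path argument \cite{Di}. The ends of our path may have neighbors outside it, so we replace chords by longer paths. Comparing these with segments of the path is in the spirit of the weighted argument of Bondy and Fan \cite{BF}. Throughout this section, degrees and the sets $N(v)$ refer to $G$.

By Lemma \ref{leOre}, there is a graph $F$ with $G\subseteq F\subseteq\wt G$ and $c(F)<k$ in which all pairs with degree sum at least $n$ are adjacent. Choose $F$ maximal, and suppose that $F\ne\wt G$. Since $G$ is claw-$k$-heavy, we have:
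\begin{itemize}
\item[$(*)$] if at least two of three vertices in some $N(w)$ are light, then two of the three are adjacent in $F$.
\end{itemize}

By maximality, $F$ has a path on at least $k$ vertices with both ends heavy. Let $P=p_1\ldots p_m$ be a longest such path and, subject to this, one with the most edges in $G$. Put
\[
u=p_1,\qquad v=p_m,\qquad Y=V(P)\setminus\{u\},\qquad L=N(u)\setminus V(P).
\]
All vertices of $L$ are light. As $c(F)<k\le m$, no $(u,v)$-path of $F$ is internally disjoint from $P$.

\begin{claim}\label{clFirst}
If $p_2$ is light, then $up_2\in E(G)$ and $L$ is a clique of $F$.
\end{claim}

\begin{proof}
By the choice of $P$, $p_2$ has no $F$-neighbor in $L$. Suppose $up_2\notin E(G)$. Then $d(u)+d(p_2)\ge n$, so the sizes of $\{i:up_i\in E(G)\}$ and $\{i:p_2p_{i+1}\in E(G)\}$ sum to at least $m$. Both sets lie in $\{2,\ldots,m-1\}$, so they share an index $i$. The path $uP[p_i,p_2]P[p_{i+1},v]$ has more edges in $G$ than $P$, a contradiction. Now apply $(*)$ to $p_2$ and any two vertices of $L$.
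\end{proof}

A \emph{$u$-fan} is a family of $(u,Y)$-paths in $F$ which pairwise meet only in $u$. Their termini are its \emph{feet}.

\begin{claim}\label{clFan}
Some $u$-fan covers $L$. If $L$ is a nonempty clique of $F$, one path suffices. This path can be chosen to visit all of $L$ immediately after $u$, and to have no other internal vertex if $F$ has an edge between $L$ and $Y$.
\end{claim}

\begin{proof}
We may assume $L\neq\emptyset$. If $L$ is a clique, take a shortest $(L,Y)$-path in $F-u$ and put $u$ and the rest of $L$ in front of it. So let $L$ not be a clique. By $(*)$, $F[L]$ has independence number 2.

Suppose that one vertex $z$ meets all $(L,Y)$-paths of $F-u$. Since $G-z$ is connected, there is a vertex $y\in N(u)\cap Y$ other than $z$. By $(*)$, each nonadjacent pair of $F[L]$ contains an $F$-neighbor of $y$, which must be $z$. Thus $z\in L$ and $L\setminus\{z\}$ is a clique. A shortest $(L\setminus\{z\},Y)$-path in $F-u$ contains $z$, and we extend it as before.

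Otherwise $F-u$ has disjoint $(L,Y)$-paths $T_1,T_2$, with origins $b_1,b_2$. Choose two disjoint paths in $F[L]$ with termini $b_1,b_2$ so that the set $K$ of their vertices is largest. If $K=L$, we are done. Let $K'=L\setminus K\ne\emptyset$. The origins of the two paths have no $F$-neighbor in $K'$, so they are adjacent. Hence $F[K]$ has a Hamilton $(b_1,b_2)$-path. By deleting a suitable edge of it, we can make any vertex of $K$ an origin. So $F$ has no edge between $K$ and $K'$, and both sets are cliques.

Take a shortest path in $F-u$ from $K'$ to $K\cup Y\cup V(T_1\cup T_2)$. If it ends on $T_i$, continue along $T_i$. If it ends in $K\setminus\{b_1,b_2\}$, continue to $b_1$ and along $T_1$. In every case we obtain a $(K',Y)$-path $T$ disjoint from some $T_j$. Put $u$ and the rest of $K'$ in front of $T$, and put $u$ and the unused vertices of $K$ in front of $T_j$.
\end{proof}

Take such a fan, with one path if $L$ is a nonempty clique and with none if $L=\emptyset$. By the choice of $P$, $p_2$ is not a foot. Add the edge $up_2$ and the edges from $u$ to all remaining uncovered vertices of $N(u)$. We obtain a $u$-fan $Q_1,\ldots,Q_r$ with feet $z_1=p_2,z_2,\ldots,z_r$ in this order on $P$, where $z_r\ne v$. With $z_0=u$, set
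\[
g_i=|P[z_{i-1},z_i]|,\qquad q_i=\min\{g_i,|Q_i|\},\qquad \delta=\sum_{i=1}^r(|Q_i|-q_i).
\]
Let $A_i$ consist of the last $q_i$ edges of $P[z_{i-1},z_i]$, and let $A=\bigcup A_i$. Since the fan covers $N(u)$,
\begin{equation}\label{eqA}
|A|+\delta=\sum_{i=1}^r|Q_i|\ge d(u).
\end{equation}

\begin{claim}\label{clGain}
Suppose that $\delta>0$. Then $L$ is a clique of $F$, exactly one path $Q_h$ has length greater than 1, and $A_h=E(P[z_{h-1},z_h])$.

Moreover, let $D$ be a path of $F$, or a cycle of $F$ through $v$, which contains $up_2$, all edges of $A_h$ and some $Q_i$ with $i\notin\{1,h\}$, but no internal vertex of $Q_h$. Then $D$ can be lengthened by at least $\delta$, keeping its ends if it is a path. Only internal vertices of $Q_h$ are added, and only edges at $u$ or in $A_h$ are deleted.
\end{claim}

\begin{proof}
Suppose that $p_2$ is heavy. For $i\ge2$, the path
\[
P[p_2,z_{i-1}]\cup Q_{i-1}\cup Q_i\cup P[z_i,v]
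\]
has heavy ends and length at least $|P|-g_i+|Q_i|$. So $g_i\ge|Q_i|$ for all $i$, and $\delta=0$. Hence $p_2$ is light, and the first assertion follows from Claims \ref{clFirst} and \ref{clFan}. In particular $h\ge2$ and $\delta=|Q_h|-g_h$.

The path $Q_i$ is an edge $uz_i$ of $G$. If $p_2z_i\in E(F)$, replace $p_2uz_i$ by $p_2z_i$, and replace $P[z_{h-1},z_h]$ by $Q_{h-1}\cup Q_h$. The gain is $|Q_h|-g_h=\delta$. If $p_2z_i\notin E(F)$, then by $(*)$, $z_i$ is $F$-adjacent to every vertex of $L$. In this case $|Q_h|=|L|+1$, and inserting $L$ between $u$ and $z_i$ gains $|L|\ge\delta$.
\end{proof}

Define symmetrically a $v$-fan with paths $Q'_j$ and feet $y_j$, together with $q'_j$, $A'_j$, $A'$ and $\delta'$. The two fans share no vertex outside $P$.

\begin{case}
Some $y_j$ strictly precedes some $z_i$ on $P$.
\end{case}

For each such pair, the cycle $C_{ij}=P[u,y_j]\cup Q'_j\cup P[z_i,v]\cup Q_i$ has length at most $m-1$. Hence $|P[y_j,z_i]|\ge|Q_i|+|Q'_j|$, and so $A_i\cap A'_j=\emptyset$. For all other pairs this is clear. Thus $A\cap A'=\emptyset$.

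Choose the pair with $P[y_j,z_i]$ shortest, and note that $i,j\ge2$. No foot is an internal vertex of this segment, so $C_{ij}$ contains all edges of $(A\setminus A_i)\cup(A'\setminus A'_j)$. Therefore
\[
|C_{ij}|\ge|A|+|A'|+(|Q_i|-q_i)+(|Q'_j|-q'_j).
\]
Either $|Q_i|-q_i=\delta$, or Claim \ref{clGain} lengthens the cycle by at least $\delta$. The same holds at $v$. The two changes do not interfere, since $A\cap A'=\emptyset$ and the fans are disjoint outside $P$. By (\ref{eqA}) we get a cycle of length at least $d(u)+d(v)\ge k$, a contradiction.

\begin{case}
No $y_j$ strictly precedes $z=z_r$.
\end{case}

Let $y$ be the first foot of the $v$-fan on $P$. Let $U$ consist of the vertices of $P[u,z]$ and of the $u$-fan, and let $U'$ consist of those of $P[y,v]$ and of the $v$-fan. We show that for each $w\in U\setminus\{u,z\}$, the graph $F[U]$ has a $(w,z)$-path of length at least $d(u)$.

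If $w\in V(P)$, let $z_i$ be the first foot strictly after $w$. Then $i\ge2$, and $P[w,u]\cup Q_i\cup P[z_i,z]$ has length at least $|A|+|Q_i|-q_i$. Using Claim \ref{clGain} if necessary, we reach length $|A|+\delta$. Now let $w$ be an internal vertex of some $Q_i$. If $\delta=0$, take $Q_i[w,u]\cup P[u,z]$. If $\delta>0$, then $L$ is a clique, so there is a $(w,u)$-path through all of $L$ with vertices in $V(Q_h)\setminus\{z_h\}$. Continue it along $P[u,z]$, which has length at least $d(u)-|L|$. This proves the assertion, and the symmetric one holds for $U'$.

In the 2-connected graph $G\cup P$, all neighbors of $u$ lie in $U$ and all neighbors of $v$ lie in $U'$. If $z=y$, take a $(U\setminus\{z\},U'\setminus\{z\})$-path of $G\cup P$ avoiding $z$. If $z\ne y$, take the two paths of $G\cup P$ given by Lemma \ref{leMenger}. These paths do not end at $u$ or $v$. Closing them up inside $U$ and $U'$ gives a cycle of $F$ of length at least $d(u)+d(v)\ge k$, a contradiction. \hfill$\Box$

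\section{Proof of Theorem \ref{thCl}}

We construct $G^*$ with $c(G^*)<k$. This suffices, because $G$ is also claw-$(c(G)+1)$-heavy.

For each vertex $x$, the graph $\wt G[N(x)]$ has no three independent vertices. So it is connected or has two components, both complete. Following \v{C}ada \cite{Ca}, we call $x$ \emph{eligible} if it is not simplicial in $G$ and one of the following holds:
\begin{itemize}
\item[(E1)] $\wt G[N(x)]$ is connected;
\item[(E2)] $\wt G[N(x)]$ has two components, and some $z\notin N[x]$ with $xz\in E(\wt G)$ has a $G$-neighbor in each of them.
\end{itemize}

\begin{claim}\label{clComp}
If $x$ is eligible, then $G_x$ is claw-$k$-heavy and $c(G_x)<k$.
\end{claim}

\begin{proof}
An induced claw of $G_x$ with a new edge has its center and one end vertex $w$ in $N(x)$, and its other end vertices outside $N[x]$. Replacing $w$ by $x$ gives an induced claw of $G$, and $d_{G_x}(w)\ge d(x)$. So $G_x$ is claw-$k$-heavy.

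Suppose that a longest cycle $C$ of $G_x$ has length at least $k$. It uses a new edge, and hence contains $N[x]$. By Theorem \ref{thKey}, no cycle of $\wt G$ contains $V(C)$.

Deleting $x$ and the new edges from $C$ shows that $V(C)\setminus\{x\}$ can be partitioned into paths, possibly trivial, with ends in $N(x)$ and edges in $G\cup\wt G[N(x)]$. Take such a partition with the fewest paths. A single path could be closed through $x$, and ends of different paths are nonadjacent in $\wt G$. So there are exactly two paths, and the ends of each are equal or adjacent in $\wt G$. Joining the ends gives $D_1$ and $D_2$, each a cycle, an edge or a vertex.

Call $a\in V(D_i)$ a \emph{port} if $D_i$ has a Hamilton path from $a$ to a $\wt G$-neighbor $b$ of $x$, and call $b$ a \emph{mate} of $a$. The ends of the two paths are ports. If $y\in V(D_i)$ is not a port, then $D_i$ is a cycle, and the neighbors $y^-,y^+$ of $y$ on it are not $\wt G$-adjacent to $x$. In particular $yy^-,yy^+\in E(G)$. Call a $\wt G$-neighbor $y$ of $x$ \emph{spare} if $y\notin V(C)$, or if $y$ lies on some $D_i$, is not a port, and $y^-y^+\in E(\wt G)$. By the claw condition, every vertex of $N(x)$ is a port or is spare. No two spare vertices are consecutive on $D_i$. We observe:
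\begin{itemize}
\item[$(**)$] if $a_i$ is a port of $D_i$ with mate $b_i$ for $i=1,2$, then $\wt G$ has no $(a_1,a_2)$-path $Q$ whose internal vertices are spare and different from $b_1,b_2$.
\end{itemize}
Indeed, we could bypass the internal vertices of $Q$ in the two Hamilton paths and join these paths by $Q$ and $b_1xb_2$. This would give a cycle of $\wt G$ containing $V(C)$.

If a port is $\wt G$-adjacent to $x$, then its mates are ports, and so are not spare. Hence $(**)$ excludes (E1). It also excludes (E2) if $z$ is a port or is spare, because $\wt G[N(x)\cup\{z\}]$ is connected. So we may assume that $z\in V(D_1)$ is not a port and $z^-z^+\notin E(\wt G)$.

Let $a\in N(x)$ be a port of $D_2$, and let $y$ be a $G$-neighbor of $z$ in the component of $\wt G[N(x)]$ containing $a$. By the claw condition at $z$, we may assume $z^+y\in E(\wt G)$. Now $z^+$ is a port of $D_1$ with mate $z$. According as $y$ is a port of $D_1$, a port of $D_2$ or spare, the path $ya$, $z^+y$ or $z^+ya$ contradicts $(**)$.
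\end{proof}

Complete at eligible vertices as long as possible, updating the degrees and keeping $k$ fixed. We arrive at a claw-$k$-heavy graph $J$ with $c(J)<k$ and no eligible vertex. For the rest of this section, degrees and neighborhoods refer to $J$. Each $\wt J[N(x)]$ is a disjoint union of at most two complete graphs, and of exactly two if $x$ is not simplicial.

\begin{claim}\label{clNoOre}
No two nonadjacent vertices of $J$ have degree sum at least $n$.
\end{claim}

\begin{proof}
Let $y,z$ be such vertices. Put $X=N(y)\cap N(z)$ and $T=V(J)\setminus(N[y]\cup N[z])$, so that $|X|\ge|T|+2$. For $w\in X$, one component of $\wt J[N(w)]$ contains $y$ and $z$, and the other contains a vertex $t(w)\in T$. Choose distinct $w,w'\in X$ with $t(w)=t(w')$. Then $w'$ has neighbors in both components of $\wt J[N(w)]$, so $w'\notin N[w]$. As $w$ is not eligible, $ww'\notin E(\wt J)$. Thus $w,w'$ lie in different components of $\wt J[N(y)]$, and $z$ shows that $y$ is eligible, a contradiction.
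\end{proof}

Consider the equivalence relation on $E(J)$ generated by declaring $ab$ and $ac$ equivalent when $bc\in E(\wt J)$. Let $J'$ be obtained by making the vertex set of each class a clique. The edges at any vertex lie in at most two classes, so $J'$ is claw-free. Simplicial vertices of $J$ are simplicial in $J'$.

\begin{claim}\label{clJ}
Both ends of every edge in $E(J')\setminus E(J)$ are heavy in $J$.
\end{claim}

\begin{proof}
Let $y$ be light. By Claim \ref{clNoOre}, $y$ has the same neighbors in $J$ and $\wt J$. It suffices to show that if $ab,ac\in E(J)$, $bc\in E(\wt J)$ and $a,b\in N[y]$, then $c\in N[y]$. This is clear if $y\in\{a,b,c\}$. Otherwise $ybc$ is a path in $\wt J[N(a)]$, whose components are complete.
\end{proof}

Hence $J'\subseteq\wt J$, and $c(J')<k$ by Theorem \ref{thKey}. Lemma \ref{leRy} applied to $J'$ gives $G^*$. \hfill$\Box$

\section{Proof of Theorem \ref{thMain}}

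Suppose that $c(G)<k$. Let $G^*=L(H)$ be the graph constructed in Section 4, where $H$ is connected and triangle-free and $c(G^*)<k$. We write $d$ for degrees in $G$ and $d^*$ for degrees in $G^*$. A pair of distinct vertices $x,y$ is \emph{big} if $d^*(x)+d^*(y)\ge k$. Strong pairs have degree sum at least $k$, so they are big.

We use the language of regions from \cite{NZL}. A \emph{region} is the set of edges at a vertex of degree at least 2 in $H$, that is, a maximal clique of $G^*$. The pendant edges of $H$ are the \emph{interior} vertices; they are the simplicial vertices of $G^*$. Each other vertex of $G^*$ lies in two regions and is a \emph{frontier} vertex. Let $I_R$ be the set of interior vertices in a region $R$. They minimize $d^*$ on $R$. A vertex outside $R$ has at most one $G^*$-neighbor in $R$.

For $k=n$, versions of the next three claims appear in \cite{NZL}, where they are proved by counting all vertices of $G$. Here we count the vertices on a suitable cycle.

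\begin{claim}\label{clBig}
Every big pair is adjacent in $G^*$. If $\{x,y\}$ and $\{x',y'\}$ are disjoint big pairs, then $\{x,x'\}$ or $\{y,y'\}$ is big. Any two regions containing big pairs intersect.
\end{claim}

\begin{proof}
Let $x,y$ be disjoint edges of $H$. Since $G^*$ is 2-connected, deleting the leaves of $H$ gives a 2-edge-connected graph, in which any two edges lie on a closed trail. So some closed trail contains all ends of $x$ and $y$ that are not leaves. By Lemma \ref{leHN}, $|N_{G^*}[x]\cup N_{G^*}[y]|<k$. As $H$ is triangle-free, $x$ and $y$ have at most two common neighbors in $G^*$. Hence $d^*(x)+d^*(y)<k$.

The second assertion follows by adding degrees. Applying it also with $x',y'$ interchanged, we find a vertex of one pair adjacent in $G^*$ to both vertices of the other. This gives the third assertion.
\end{proof}

\begin{claim}\label{clCount}
Let $G'$ be a spanning subgraph of $G^*$, and let $y,z$ be distinct vertices of a region $R$ with $d_{G'}(y)+d_{G'}(z)\ge k$. If $yz\notin E(G')$, they have at least two common $G'$-neighbors in $I_R$. If $yz\in E(G')$ and one of them is interior, they have at least one.
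\end{claim}

\begin{proof}
Let $i$ and $f$ be the numbers of interior and frontier vertices in $R\setminus\{y,z\}$. Let $o$ be the number of edges of $G^*$ from $\{y,z\}$ to $V(G)\setminus R$. Put $\varepsilon=1$ if $y,z$ are both frontier vertices, and $\varepsilon=0$ otherwise. We first prove
\begin{equation}\label{eqCount}
k>|R|+f+o-\varepsilon.
\end{equation}

Let $r\in V(H)$ correspond to $R$. For a nontrivial component $K$ of $H-r$, let $T_K$ be the set of neighbors of $r$ in $K$. This set is independent, and $|T_K|\ge2$ since $G^*$ is 2-connected. Call $t\in T_K$ \emph{special} if $rt\in\{y,z\}$, and \emph{ordinary} otherwise. Let $w(K)$ be the number of ordinary vertices in $T_K$ plus the number of edges of $K$ at special vertices. Then $\sum_Kw(K)=f+o$.

For any $T\subseteq T_K$ of even size, $K$ contains a forest $\Phi_K$ without isolated vertices whose set of odd-degree vertices is $T$. If $\Phi_K$ contains all of $T_K$, at least $w(K)$ edges of $K$ have an end in $\Phi_K$. So we take $T=T_K$ when $|T_K|$ is even. When it is odd, we omit one vertex as follows.
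\begin{itemize}
\item If $K$ has two special vertices, omit an ordinary one. The count is at least $w(K)-1$.
\item Otherwise, suppose some path of $K$ joins two ordinary vertices $t,t'$ and has no special vertex. Omit $t$. Count an edge of $\Phi_K$ for each ordinary vertex in $\Phi_K$. If $t\notin V(\Phi_K)$, count for $t$ the first edge of this path which reaches $\Phi_K$. It is neither in $\Phi_K$ nor at a special vertex, so the count is at least $w(K)$.
\item In the remaining case, the unique special vertex separates the ordinary vertices from each other. Omit it. It still lies in $\Phi_K$, and the count is at least $w(K)$.
\end{itemize}
The vertex $r$, the forests $\Phi_K$ and the edges from $r$ to the sets $T$ form a connected subgraph with even degrees. Lemma \ref{leHN} gives (\ref{eqCount}).

Let $s$ be the number of common $G'$-neighbors of $y,z$ in $I_R$. Let $e=1$ if $yz\in E(G')$ and $e=0$ otherwise. Then
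\[
k\le d_{G'}(y)+d_{G'}(z)\le i+s+2f+o+2e.
\]
Since $|R|=i+f+2$, (\ref{eqCount}) yields $s\ge3-\varepsilon-2e$.
\end{proof}

\begin{claim}\label{clRegion}
Any two vertices of a region $R$ are joined by a path of $G$ with all internal vertices in $I_R$. Moreover, $G[R]$ has no cut vertex.
\end{claim}

\begin{proof}
Both statements are true with $G^*$ in place of $G$. We go backwards through the construction of Section 4. Consider one step, applied to a graph $G'$, and an edge $ab$ added inside $R$.

If the step is $J\to J'$, then $a,b$ have two common $G'$-neighbors in $I_R$ by Claims \ref{clJ} and \ref{clCount}. So both statements pass to $G'$.

If the step is a completion at $x$, then $x$ is simplicial from then on. Thus $x\in I_R$, and $ab$ can be replaced by $axb$. It remains to check that $a$ and $b$ are connected in $G'[R]-x$. They are connected in $\wt{G'}$ within $N_{G'}(x)$, or within $N_{G'}(x)\cup\{z\}$ in case (E2). This set lies in $R\setminus\{x\}$ by Claim \ref{clBig}. By Claim \ref{clCount}, each nonadjacent strong pair in it has a common $G'$-neighbor in $R\setminus\{x\}$, as required.
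\end{proof}

A \emph{lift} of an induced path of $G^*$ is obtained by replacing each edge by a shortest path as in Claim \ref{clRegion}. Two vertices of the lift are adjacent in $G^*$ only if they lie on the lift of a single edge. In particular, the lift is an induced path of $G$.

Since $c(G^*)<k\le n$, the graph $G^*$ has an induced subgraph $M$ as in Lemma \ref{leBr}. Let $c_i$ and $c'_i$ be the neighbors of $a_i$ and $b_i$, respectively, in link $i$ outside $\{a_i,b_i\}$. Let $\Pi_i$ be the shortest $(a_i,b_i)$-path in link $i$, and let $a'_i$ be the successor of $a_i$ on a lift of $a_ic_i$. Denote by $R_a$, $R_b$ and $R_i$ the regions containing $a_1a_2a_3$, $b_1b_2b_3$ and $a_ic_i$.

As $H$ is triangle-free, $R_1,R_2,R_3$ are pairwise disjoint. So at most one of them contains a big pair. Also, the triangles $a_1a_2a_3$ and $b_1b_2b_3$ do not both contain big pairs. Otherwise the four vertices could be regrouped into two pairs $\{a_i,b_j\}$ with $i\ne j$, contrary to Claim \ref{clBig}. In Cases 1--3 we therefore assume that
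\begin{equation}\label{eqNorm}
\text{none of $R_1$, $R_2$ and $X=I_{R_a}\cup\{a_1,a_2,a_3\}$ contains a big pair.}
\end{equation}
The connected graph $G[X\cup\{a'_1,a'_2,a'_3\}]$ then has no nonadjacent big pair, so it is claw-free. Each $a'_i$ has degree 1 in it. By Lemma \ref{leNet}, $G[X]$ has an induced subgraph consisting of a triangle $t_1t_2t_3$ and disjoint $(t_i,a_i)$-paths $\Gamma_i$, possibly trivial.

\setcounter{case}{0}
\begin{case}
$S=P_6$.
\end{case}

Lift the induced path $c_2a_2\Pi_1b_3c'_3$, and take a subpath $v_1\ldots v_6$ in the same direction with $v_3=a_1$. A marked pair which is adjacent in $G^*$ lies in $R_1$. So no marked pair is big, a contradiction.

\begin{case}
$S=N$.
\end{case}

The triangle $t_1t_2t_3$ and the first edges of the paths $\Gamma_ia'_i$ form an induced $N$ in $G$. Each marked pair lies in $X$ or is nonadjacent in $G^*$, a contradiction.

\begin{case}
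$S=W$ or $S=Z_2$.
\end{case}

Suppose first that $a_1b_1\in E(G)$. The vertex $a_1$ has a $G$-neighbor in $R_a$, which is not $G^*$-adjacent to $a'_1$ or $b_1$. As $\{a'_1,b_1\}\subseteq R_1$ is not big, the claw condition gives $a'_1b_1\in E(G)$. Let $a_1pq$ be the beginning of a lift of $a_1a_2c_2$. Then $\{a_1,a'_1,b_1,p,q\}$ induces a $Z_2$ in $G$. Each of its $G^*$-adjacent pairs lies in $R_1$, $R_2$ or $X$, so it has no big pair. Adding the successor $w$ of $b_1$ on a lift of $b_1b_3$ gives an induced $W$ in which only the unmarked pair $\{b_1,w\}$ can be big. This is a contradiction for both choices of $S$.

So $a_1b_1\notin E(G)$, and likewise $a_2b_2\notin E(G)$. For $i=1,2$, let $t_ip_iq_i$ be the beginning of the path formed by $\Gamma_i$ and a lift of $\Pi_i$. Since this lift has length at least 2, we have $p_i\neq b_i$. Then $\{t_1,t_2,t_3,p_1,p_2,q_i\}$ induces a copy $W_i$ of $W$ in $G$. By (\ref{eqNorm}) and Claim \ref{clBig}, only the unmarked pair $\{p_i,q_i\}$ of $W_i$ can be big. This settles $S=W$.

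If $S=Z_2$, the copies induced by $\{t_1,t_2,t_3,p_i,q_i\}$ show that $\{p_1,q_1\}$ and $\{p_2,q_2\}$ are both big. Then $\{q_1,p_2\}$ or $\{p_1,q_2\}$ is big, contrary to what we know about $W_1$ and $W_2$.

\begin{case}
$S=Z_3$.
\end{case}

Here we follow the scheme of \cite{NZL}, and we do not assume (\ref{eqNorm}). Write a copy of $Z_3$ as $(x,y;z_0z_1z_2z_3)$.

\begin{claim}\label{clZ}
If $(x,y;z_0z_1z_2z_3)$ is induced in $G^*$, then $\{z_0,z_1\}$ or $\{z_1,z_2\}$ is big.
\end{claim}

\begin{proof}
Suppose not. Let $R$ be the region containing $x,y,z_0$, and let $z_0w_1w_2w_3$ be the beginning of a lift of $z_0z_1z_2z_3$. Since interior vertices minimize $d^*$ in their regions, neither $\{z_0,w_1\}$ nor $\{w_1,w_2\}$ is big. No $w_i$ has a $G^*$-neighbor in $I_R\cup\{x,y\}$. In the rest of this proof, adjacency refers to $G$. We make three observations.

(a) \emph{No two adjacent vertices of $I_R\cup\{x,y\}$ are both adjacent to $z_0$.} Otherwise they form with $z_0w_1w_2w_3$ an induced $Z_3$ with no big marked pair.

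(b) \emph{No $p\in N(z_0)\cap I_R$ lies in a triangle of $G[I_R\cup\{z_0\}]$.} By (a), such a triangle $pqq'$ gives an induced $(q,q';pz_0w_1w_2)$. This forces $d(p)+d(z_0)\ge k$, and then Claim \ref{clCount} contradicts (a).

(c) \emph{Two nonadjacent neighbors in $R$ of a frontier vertex of $R$ have degree sum at least $k$, and have two common neighbors in $I_R$.} Indeed, the frontier vertex has a neighbor in its other region. Apply the claw condition and Claims \ref{clBig} and \ref{clCount}.

Suppose that $z_0$ has two neighbors $p,p'\in I_R$. By (a) and (c), $d(p)+d(p')\ge k$, and $p,p'$ have distinct common neighbors $q,q'\in I_R$. By (b), $\{p,z_0,q,q'\}$ induces a claw, so two vertices $s,s'\in\{z_0,q,q'\}$ have degree sum at least $k$. Hence the ends of one of the edges $ps$, $p's'$ have degree sum at least $k$, and Claim \ref{clCount} contradicts (b).

Thus $|N(z_0)\cap I_R|\le1$, and $G[R]-(N(z_0)\cap I_R)$ is connected by Claim \ref{clRegion}. If $R\not\subseteq N[z_0]$, this graph has an induced path $z_0fq$. Here $f$ is a frontier vertex, so (c) gives $z_0$ two neighbors in $I_R$, a contradiction. Therefore $R\subseteq N[z_0]$ and $|I_R|\le1$. Now (c) gives $xy\in E(G)$, contrary to (a).
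\end{proof}

From now on we work in $G^*$. If link $i$ is a path, let $a_ic_ie_i$ be its beginning. Suppose that links 1 and 2 are both paths. The triangle $a_1a_2a_3$ and the beginning of $\Pi_ib_{3-i}$ form an induced $Z_3$ for $i=1,2$. So there are big pairs $\{c_i,s_i\}$ with $s_i\in\{a_i,e_i\}$. But neither $c_1s_2$ nor $s_1c_2$ is an edge, contrary to Claim \ref{clBig}. Hence we may assume that links 2 and 3 are triangles.

Suppose that $|\Pi_1|\ge3$. Again there is a big pair $\{c_1,s\}$ with $s\in\{a_1,e_1\}$. The copy $(a_1,a_3;a_2b_2b_1c'_1)$ gives a big pair $\{b_2,s'\}$ with $s'\in\{a_2,b_1\}$. Neither $c_1s'$ nor $sb_2$ is an edge, a contradiction. So link 1 is a triangle or the path $a_1c_1b_1$, and $M$ has nine vertices.

By symmetry let $|R_a|\ge|R_b|$. Then $d^*(a_2)\ge d^*(b_2)$, so $\{b_2,b_3\}$ is not big, as $\{a_2,b_3\}$ is not. If $x\in R_a\setminus V(M)$, the copies $(a_1,x;a_2b_2b_3c_3)$ and $(a_1,x;a_3b_3b_2c_2)$ give big pairs in both $R_2$ and $R_3$, which is impossible. Thus $|R_a|=|R_b|=3$ and $d^*(a_j)=d^*(b_j)$ for $j=2,3$. It follows that no pair $\{a_i,a_j\}$ is big.

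If $x\in R_2\setminus V(M)$, then the triangle $a_2c_2x$ forms an induced $Z_3$ with $a_2a_3b_3b_1$, and another with the beginning of $a_2\Pi_1b_3$. These give big pairs in both $R_3$ and $R_1$, which is impossible. By symmetry, $|R_i|=3$ whenever link $i$ is a triangle. For such $i$ we have $d^*(a_i)=d^*(b_i)=4$. Every vertex is distinct from and nonadjacent to one of $a_2,a_3,b_2,b_3$. So by Claim \ref{clBig}, no vertex of degree 4 lies in a big pair. By Claim \ref{clZ},
\begin{equation}\label{eqZ}
\text{no induced $(x,y;z_0z_1z_2z_3)$ has $d^*(z_1)=4$.}
\end{equation}

If link 1 is a path and $x\in R_1\setminus V(M)$, then $(c_1,x;a_1a_2b_2b_3)$ violates (\ref{eqZ}). The region containing $b_1c_1$ is treated symmetrically. Hence only the vertices $c_i$ of triangular links can have neighbors outside $M$.

As $n\ge10$, some $x\notin V(M)$ is adjacent to such a $c_i$. It is adjacent to $c_j$ for every other triangular link $j$, since otherwise $(b_j,c_j;a_ja_ic_ix)$ violates (\ref{eqZ}). As $G^*$ is claw-free, link 1 is a path. In $H$, the edge $x$ joins the ends of $c_2$ and $c_3$ which do not correspond to $R_2$ and $R_3$, so $x$ is unique. Since $x$ is not a cut vertex, $V(G^*)=V(M)\cup\{x\}$. Now $a_1a_2c_2xc_3a_3b_3b_2b_1c_1a_1$ is a Hamilton cycle of $G^*$, a contradiction. \hfill$\Box$

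\section{Concluding Remarks}

We first construct the graphs which refute the literal reading of Problem \ref{pr1}.

\begin{proof}[Proof of Theorem \ref{thEx}]
Start with a tree. Replace each leaf by a nonempty clique and each other vertex by a clique of size 2, and join completely the cliques of adjacent vertices. We call these cliques \emph{leaf bags} and \emph{inner bags}. The resulting graph $G$ is 2-connected. Each triangle has two vertices in one bag, so $G$ has no induced $B$, $N$ or $W$. An induced claw or $P_4$ has at most one vertex in each bag. Hence, if all vertices in inner bags are heavy, $G$ is $P_4$-$f_k$-heavy. It is then also $S$-$f_k$-heavy for $S=P_5,P_6,Z_2,Z_3$, since in these graphs each pair at distance 2 lies on an induced $P_4$.

Suppose first that $n\le2k-6$. Take two adjacent inner bags $U,V$. Attach leaf bags of sizes $a,a'$ to $U$ and of sizes $b,b'$ to $V$, where
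\[
a=\Big\lceil\frac{k-5}2\Big\rceil,\quad b=\Big\lfloor\frac{k-5}2\Big\rfloor,\quad
a'=\Big\lceil\frac{n-k+1}2\Big\rceil,\quad b'=\Big\lfloor\frac{n-k+1}2\Big\rfloor.
\]
Then $1\le a'\le a$, $1\le b'\le b$, and the order is $n$. Vertices in inner bags have degree at least $b+4\ge k/2$. A claw centered in $U$ has two end vertices with degree sum $(a+1)+(b+b'+3)=k-1+b'$. For a claw centered in $V$ the corresponding sum is $k-1+a'$. A cycle meeting both leaf bags at one inner bag stays within these three bags, and has length at most $2a+2$. Hence $c(G)=a+b+4=k-1$.

Now let $n\ge2k-5$. Put $a=\lfloor(k-7)/2\rfloor\ge4$ and $b=k-5-a\ge a+2$. Take an inner bag $V$ adjacent to a leaf bag of size $b$ and to inner bags $U_1,\ldots,U_t$, where $t\ge2$. Attach to $U_i$ leaf bags of sizes $a$ and $a_i$, where $1\le a_i\le a$. The \emph{branch} formed by $U_i$ and its leaf bags can have any order from $a+3$ to $2a+2$. As $a\ge4$, the branches can have any total order at least $2a+6$. Since $n-b-2\ge2a+6$, we can make the order equal to $n$.

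Vertices in the $U_i$ have degree at least $a+4\ge k/2$, and those in $V$ have degree at least $b+5$. A claw centered in $V$ has two heavy end vertices. A claw centered in $U_i$ has two end vertices with degree sum at least $(a+1)+(b+5)>k$. A cycle meets at most two components of $G-V$, and it uses at most $a+2$ vertices of any branch which does not contain it. Hence $c(G)=2+(a+2)+b=k-1$.
\end{proof}

Neither threshold in the definition of a strong pair can be lowered in general. Theorem \ref{thEx} with $k=n-1$ shows that $n$ cannot be replaced by $n-1$. For $k\ge5$ and $r=\lceil k/2\rceil-1$, the graph $K_{r,n-r}$ has minimum degree $r$ and circumference less than $k$, and it has no triangle and no induced $P_4$. The conclusion is sharp as well: for even $k$, the graph $K_{k/2,n-k/2}$ satisfies all hypotheses of Theorem \ref{thMain} on induced subgraphs and has circumference exactly $k$.

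Our examples do not decide the literal reading of Problem \ref{pr1} for $S=Z_1$. We also do not know the best condition on claws which uses degree sums alone. In the first construction above, each claw has two end vertices with degree sum at least $\lfloor(n+k-1)/2\rfloor$. So a positive answer to the following problem would be best possible for $k\ge n/2+3$.

\begin{problem}
Does Theorem \ref{thMain} remain true if, instead of being claw-$k$-heavy, $G$ has two end vertices with degree sum at least $(n+k)/2$ in each induced claw?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Be} P. Bedrossian, Forbidden subgraph and minimum degree conditions for Hamiltonicity, Ph.D. Thesis, Memphis State University, 1991.

\bibitem{BCS} P. Bedrossian, G. Chen and R.H. Schelp, A generalization of Fan's condition for Hamiltonicity, pancyclicity, and Hamiltonian connectedness, \emph{Discrete Math.} 115 (1993) 39--50.

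\bibitem{BF} J.A. Bondy and G. Fan, Optimal paths and cycles in weighted graphs, \emph{Ann. Discrete Math.} 41 (1989) 53--69.

\bibitem{BM} J.A. Bondy and U.S.R. Murty, \emph{Graph Theory}, Springer, 2008.

\bibitem{Br} J. Brousek, Minimal 2-connected non-Hamiltonian claw-free graphs, \emph{Discrete Math.} 191 (1998) 57--64.

\bibitem{Ca} R. \v{C}ada, Degree conditions on induced claws, \emph{Discrete Math.} 308 (2008) 5622--5631.

\bibitem{Di} G.A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} 2 (1952) 69--81.

\bibitem{Fan} G. Fan, New sufficient conditions for cycles in graphs, \emph{J. Combin. Theory Ser. B} 37 (1984) 221--227.

\bibitem{HN} F. Harary and C.St.J.A. Nash-Williams, On Eulerian and Hamiltonian graphs and line graphs, \emph{Canad. Math. Bull.} 8 (1965) 701--710.

\bibitem{KV} T. Kaiser and P. Vr\'ana, Hamilton cycles in 5-connected line graphs, \emph{European J. Combin.} 33 (2012) 924--947.

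\bibitem{LN} B. Li and B. Ning, Heavy subgraphs, stability and hamiltonicity, arXiv:1506.02795.

\bibitem{LNZ} B. Li, B. Ning and S. Zhang, Degree conditions restricted to induced paths for hamiltonicity of claw-heavy graphs, arXiv:1506.05540.

\bibitem{LRWZ} B. Li, Z. Ryj\'a\v{c}ek, Y. Wang and S. Zhang, Pairs of heavy subgraphs for Hamiltonicity of 2-connected graphs, \emph{SIAM J. Discrete Math.} 26 (2012) 1088--1103.

\bibitem{NZ} B. Ning and S. Zhang, Ore- and Fan-type heavy subgraphs for Hamiltonicity of 2-connected graphs, \emph{Discrete Math.} 313 (2013) 1715--1725.

\bibitem{NZL} B. Ning, S. Zhang and B. Li, Solution to a problem on hamiltonicity of graphs under Ore- and Fan-type heavy subgraph conditions, arXiv:1409.3325.

\bibitem{Pe} H. Perfect, Applications of Menger's graph theorem, \emph{J. Math. Anal. Appl.} 22 (1968) 96--111.

\bibitem{Ry} Z. Ryj\'a\v{c}ek, On a closure concept in claw-free graphs, \emph{J. Combin. Theory Ser. B} 70 (1997) 217--224.

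\bibitem{SBZL} W. Shang, H. Broersma, S. Zhang and B. Li, Closures and heavy pairs for hamiltonicity, arXiv:2409.13491.

\bibitem{Wi} W. Wide{\l}, Fan's condition on induced subgraphs for circumference and pancyclicity, \emph{Opuscula Math.} 37 (2017).

\end{thebibliography}

\end{document}
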